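\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{times}
\usepackage[margin=2.3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\Aut}{\mathrm{Aut}}

\begin{document}

\title{Self-Consistent Flows of Quantum States\\ from a Single Contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bru and de Siqueira Pedra proved that a suitable time-dependent energy on the
state space of a unital $C^{\ast}$-algebra determines, through a
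self-consistency equation, a unique continuous flow of weak$^{\ast}$
homeomorphisms. We obtain their theorem from one application of the Banach
fixed point theorem. The unknown is the entire flow. It is sought among
weak$^{\ast}$-continuous maps, while distances are measured with a weighted
dual norm. The solution is therefore global and jointly continuous by
construction. The argument also removes the finite-dimensionality hypothesis
of the original statement, without assuming that the algebra is separable.
\end{abstract}

\tableofcontents

\section{Introduction}

\noindent\textit{The way up and the way down are one and the same.}\smallskip

\hfill Heraclitus, fragment B60\bigskip

In a quantum system with mean-field interactions, the effective Hamiltonian
depends on the state which it drives. The resulting non-linear motion of
states has been studied from Hepp and Lieb \cite{HL} onwards, for instance by
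Duffield and Werner \cite{DW}. B\'{o}na \cite{Bona} built on it a Hamiltonian
mechanics of density matrices. Bru and de Siqueira Pedra \cite{BP} then
extended this mechanics to the set $E$ of \emph{all} states of an arbitrary
unital $C^{\ast}$-algebra $\cX$. Their construction depends on
\cite[Theorem 4.1]{BP}, which they single out as their most important result
and which is the subject of this paper.

The problem is as follows. A path $\xi$ in $E$ selects a Hamiltonian at each
time, hence a Heisenberg dynamics $T^{\xi}_{t,s}$ on $\cX$. Given an initial
time $s$ and a state $\rho$, the path is self-consistent if
$\xi(t)=\rho\circ T^{\xi}_{t,s}$ for all $t$. The theorem says that such paths
exist, are unique, and form a continuous two-parameter family of
\emph{weak}$^{\ast}$ homeomorphisms of $E$.

For a single path, the method is well known: the right-hand side is a
contraction for short times, with respect to the norm of $\cX^{\ast}$. An
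abstract version for autonomous equations is Kolokoltsov's theorem
\cite[Theorem 5.1]{Kol}, which also gives Lipschitz dependence on the initial
data in a dual norm. Norm continuity, however, does not imply weak$^{\ast}$
continuity, and most of the work in \cite{BP} concerns the latter. The proof
given there, the only one we know of for the full statement, has four stages:

\begin{itemize}
\item \emph{Single paths} \cite[Lemma 7.3]{BP}. The equation is solved on short
intervals, and the local solutions are continued to $\R$.

\item \emph{Initial state} \cite[Lemma 7.6]{BP}. Solutions with different
initial states are compared by a short-time stability estimate, which is then
iterated. This step uses the assumption that the Hamiltonian depends on
finitely many expectation values only.

\item \emph{Final time} \cite[Lemma 7.8]{BP}. A subnet argument, together with
the stability estimate, gives continuity in $t$ uniformly in the state.

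\item \emph{Initial time} \cite[Lemma 7.9]{BP}. A second fixed point problem
and a further compactness argument give joint continuity in $(s,t)$.
\end{itemize}

We replace these four stages with one fixed point problem, whose unknown is a
function of $(s,t,\rho)\in\R^{2}\times E$. The \emph{space} consists of the
weak$^{\ast}$-continuous functions with values in $E$, but its \emph{metric}
comes from the norm of $\cX^{\ast}$. Since uniform limits in norm preserve
weak$^{\ast}$ continuity, this space is complete. Continuity then has to be
checked for one step of the iteration only, which is a question about a
\emph{linear} equation. In particular, we never estimate the difference of two
solutions with different initial data.

The individual tools are not new. The iteration map, the Duhamel estimate for
it and the deduction of the flow property from uniqueness appear in both
\cite{BP} and \cite{Kol}, and the use of unitaries to implement the dynamics is
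in \cite[Section 2.1]{Bona}. The exponential weight that makes the contraction
global in time is Bielecki's \cite{Bie}. Carrying the initial data through the
successive approximations is a classical device for ordinary differential
equations \cite[Chapter 1]{CL}. Our contribution is to combine them in a space
that mixes the two topologies of $E$. No result of \cite{BP} or \cite{Kol} is
used in the proof.\bigskip

\noindent\textbf{Main results and structure of the paper.}

\begin{itemize}
\item Theorem \ref{thm:main} solves the self-consistency equation for every
continuous state-dependent Hamiltonian that is Lipschitz with respect to the
norm of $\cX^{\ast}$.

\item Corollary \ref{cor:BP} is \cite[Theorem 4.1]{BP}, with its original
hypotheses and conclusion. Remark \ref{rem:strict} shows that Theorem
\ref{thm:main} covers strictly more energies in every infinite-dimensional
algebra.
\end{itemize}

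\noindent Section \ref{sec:flows} contains the definitions and statements, and
Section \ref{sec:proofs} the proof of Theorem \ref{thm:main}. As in \cite{BP},
all generators are bounded. The analogous theorem for lattice systems with
unbounded generators \cite[Theorem 6.5]{BP2} is not addressed.

\begin{notation}\mbox{ }\newline
\emph{(i)} $\cX$ is a $C^{\ast}$-algebra with unit $\mathbf{1}$, not
necessarily separable. We write $\cX^{\R}$ for its self-adjoint part and
$\mathcal{B}(\cX)$ for the bounded operators on $\cX$. These spaces carry their
norm topologies.\newline
\emph{(ii)} The state space $E\subseteq\cX^{\ast}$ always carries the
weak$^{\ast}$ topology, in which it is compact. The symbol $\Vert\cdot\Vert$
denotes the norm of $\cX$, $\cX^{\ast}$ or $\mathcal{B}(\cX)$, according to its
argument.\newline
\emph{(iii)} A path is an element of $C(\R;E)$.
\end{notation}

\section{Flows of States from State-Dependent Hamiltonians\label{sec:flows}}

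\subsection{Preliminary Definitions}

Let $\Aut(E)$ be the set of homeomorphisms of $E$ onto itself. As in
\cite[Section 4.1]{BP}, a net $(f_{j})$ converges to $f$ in $\Aut(E)$ when
\begin{equation}
\lim_{j}\max_{\rho\in E}\left\vert f_{j}(\rho)(A)-f(\rho)(A)\right\vert=0\ ,
\qquad A\in\cX\ .  \label{eq:aut}
\end{equation}
The classical energies of \cite[Sections 3.4--3.5]{BP} form the space
$C^{1}(E;\R)$ of those $f\in C(E;\R)$ for which there is
$\rD f\in C(E;\cX^{\R})$ such that\footnote{In \cite{BP} the derivative at
$\rho$ is first introduced as a continuous affine function on $E$, and
$\rD f(\rho)$ is the element of $\cX^{\R}$ that represents it. The two have the
same norm.}
\[
\lim_{\lambda\to0^{+}}\lambda^{-1}
\big(f((1-\lambda)\rho+\lambda\upsilon)-f(\rho)\big)=\upsilon(\rD f(\rho))\ ,
\qquad\rho,\upsilon\in E\ .
\]
Its norm is $\Vert f\Vert_{C^{1}}\doteq\max_{E}|f|+\max_{E}\Vert\rD f\Vert$.
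For a time-dependent energy $h$, the Hamiltonian at time $t$ in the state
$\rho$ is $\rD h(t;\rho)\doteq[\rD h(t)](\rho)$. That this Hamiltonian is a
derivative plays no role in our proof, so we work under the following
assumption.

\begin{condition}[State-dependent Hamiltonians]\label{cond}\mbox{ }\newline
The map $H:\R\times E\to\cX^{\R}$ is continuous and there is $D_{0}>0$ such
that
\[
\Vert H(t,\rho)-H(t,\tilde{\rho})\Vert\leq D_{0}\Vert\rho-\tilde{\rho}\Vert\ ,
\qquad t\in\R,\ \rho,\tilde{\rho}\in E\ .
\]
\end{condition}

\subsection{Quantum Dynamics along a Path of States}

Recall that, for a Banach space $\mathcal{Y}$ and a norm-continuous map
$L:\R\to\mathcal{B}(\mathcal{Y})$, the linear equation $y'=L(t)y$ has exactly
one solution in $C^{1}(\R;\mathcal{Y})$ with a given value at a given time. See,
e.g., \cite[Section 5.1]{Pazy}. Put $X_{t}^{\rho}\doteq i[H(t,\rho),\,\cdot\,]$.
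Each path $\xi$ then defines operators $T_{t,s}^{\xi}\in\mathcal{B}(\cX)$,
$s,t\in\R$, by
\begin{equation}
\partial_{t}T_{t,s}^{\xi}=T_{t,s}^{\xi}\circ X_{t}^{\xi(t)}\ ,\qquad
T_{s,s}^{\xi}=\mathrm{id}_{\cX}\ .  \label{eq:T}
\end{equation}
Their basic properties can be read from an explicit formula. Let $U:\R\to\cX$
solve $U'=iUH(t,\xi(t))$ with $U(0)=\mathbf{1}$. Then $(UU^{\ast})'=0$, while
$U^{\ast}U$ and $\mathbf{1}$ both solve $Y'=i[Y,H(t,\xi(t))]$ with
$Y(0)=\mathbf{1}$. So $U$ is unitary, and differentiation shows that the
solution to (\ref{eq:T}) is
\[
T_{t,s}^{\xi}(A)=U(s)^{\ast}U(t)\,A\,U(t)^{\ast}U(s)\ ,\qquad A\in\cX\ .
\]
Consequently, $T_{t,s}^{\xi}$ is an isometric $\ast$-automorphism of $\cX$, it
is norm-continuous in $(s,t)$, and
\begin{equation}
T_{t,s}^{\xi}=T_{r,s}^{\xi}\circ T_{t,r}^{\xi}\ ,\qquad
\partial_{s}T_{t,s}^{\xi}=-X_{s}^{\xi(s)}\circ T_{t,s}^{\xi}\ ,\qquad
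r,s,t\in\R\ .  \label{eq:cocycle}
\end{equation}

\subsection{Self-Consistency Equations}

\begin{theorem}[Self-consistent flow]\label{thm:main}\mbox{ }\newline
Assume Condition \ref{cond}.\newline
\emph{(i)} For every $s\in\R$ and $\rho\in E$, exactly one path
$\xi=\varpi_{s,\rho}$ satisfies
\begin{equation}
\xi(t)=\rho\circ T_{t,s}^{\xi}\ ,\qquad t\in\R\ .  \label{eq:sc}
\end{equation}
\emph{(ii)} The maps $\varpi(s,t):\rho\mapsto\varpi_{s,\rho}(t)$ define an
element $\varpi\in C(\R^{2};\Aut(E))$, and
\begin{equation}
\varpi(s,t)=\varpi(r,t)\circ\varpi(s,r)\ ,\qquad r,s,t\in\R\ .
\label{eq:flow}
\end{equation}
\end{theorem}

\begin{proof}
See Section \ref{sec:proofs}.
\end{proof}

The theorem of Bru and de Siqueira Pedra \cite[Theorem 4.1]{BP} is a special
case:

\begin{corollary}[Bru--de Siqueira Pedra]\label{cor:BP}\mbox{ }\newline
Let $h:\R\to C^{1}(E;\R)$ be bounded and continuous. Suppose that there are a
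finite-dimensional real subspace $\mathfrak{B}\subseteq\cX^{\R}$ and $D_{0}>0$
such that
\begin{equation}
\Vert\rD h(t;\rho)-\rD h(t;\tilde{\rho})\Vert\leq
D_{0}\sup_{B\in\mathfrak{B},\,\Vert B\Vert=1}|(\rho-\tilde{\rho})(B)|\ ,
\qquad t\in\R,\ \rho,\tilde{\rho}\in E\ .  \label{eq:b}
\end{equation}
Define $T^{\xi}_{t,s}$ by (\ref{eq:T}) with $H=\rD h$. Then exactly one
$\varpi^{h}\in C(\R^{2};\Aut(E))$ satisfies
\begin{equation}
\varpi^{h}(s,t)(\rho)=\rho\circ T_{t,s}^{\varpi^{h}(s,\cdot)(\rho)}\ ,
\qquad s,t\in\R,\ \rho\in E\ .  \label{eq:BP}
\end{equation}
\end{corollary}

\begin{proof}
The supremum in (\ref{eq:b}) is at most $\Vert\rho-\tilde{\rho}\Vert$, and
$\rD h$ is continuous at each $(t,\rho)$ because
\[
\Vert\rD h(\tilde{t};\tilde{\rho})-\rD h(t;\rho)\Vert\leq
\Vert h(\tilde{t})-h(t)\Vert_{C^{1}}
+\Vert\rD h(t;\tilde{\rho})-\rD h(t;\rho)\Vert\ .
\]
Thus Condition \ref{cond} holds and Theorem \ref{thm:main} provides a solution.
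For any solution $\varpi^{h}$, the map $t\mapsto\varpi^{h}(s,t)(\rho)$ is a
path, by (\ref{eq:aut}). It solves (\ref{eq:sc}), so it equals
$\varpi_{s,\rho}$.
\end{proof}

In \cite[Remark 4.2]{BP}, the finite dimension of $\mathfrak{B}$ is presented
as the price of allowing non-separable algebras. Theorem \ref{thm:main} needs
neither restriction, and the gain is real:

\begin{remark}[Energies involving infinitely many observables]
\label{rem:strict}\mbox{ }\newline\upshape
Let $\cX$ be infinite-dimensional and choose linearly independent
$B_{1},B_{2},\ldots\in\cX^{\R}$ of norm one. The energy
$h(\rho)\doteq\frac{1}{2}\sum_{n\geq1}2^{-n}\rho(B_{n})^{2}$ has the derivative
\[
\rD h(\rho)=\sum_{n\geq1}2^{-n}\rho(B_{n})\big(B_{n}-\rho(B_{n})\mathbf{1}\big)\ .
\]
This series converges uniformly on $E$, and $H=\rD h$ satisfies Condition
\ref{cond} with $D_{0}=3$. However, (\ref{eq:b}) fails for every
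finite-dimensional $\mathfrak{B}$. Indeed, pick
$B_{m}\notin\mathfrak{B}+\R\mathbf{1}$. By the Hahn--Banach theorem, some
bounded hermitian functional vanishes on $\mathfrak{B}+\R\mathbf{1}$ but not at
$B_{m}$. Its positive and negative parts agree at $\mathbf{1}$, so it is a
multiple of a difference $\rho-\tilde{\rho}$ of states. For these states the
right-hand side of (\ref{eq:b}) vanishes, whereas
\[
(\rho-\tilde{\rho})\big(\rD h(\rho)-\rD h(\tilde{\rho})\big)
=\sum_{n\geq1}2^{-n}\big(\rho(B_{n})-\tilde{\rho}(B_{n})\big)^{2}>0\ .
\]
\end{remark}

\section{Technical Proofs\label{sec:proofs}}

Condition \ref{cond} is assumed throughout. We use one elementary fact about
compactness. If $P$ is a topological space, $K$ is compact and $F$ is a
continuous map from $P\times K$ to a normed space, then
\begin{equation}
\lim_{q\to p}\max_{k\in K}\Vert F(q,k)-F(p,k)\Vert=0\ ,\qquad p\in P\ .
\label{eq:tube}
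\end{equation}
Indeed, for $\varepsilon>0$ the open set
$\{(q,k):\Vert F(q,k)-F(p,k)\Vert<\varepsilon\}$ contains $\{p\}\times K$,
hence also $V\times K$ for some neighborhood $V$ of $p$.

For $s\in\R$ and paths $\xi,\eta$, define
\[
d_{s}(\xi,\eta)\doteq\sup_{t\in\R}\mathrm{e}^{-4D_{0}|t-s|}
\Vert\xi(t)-\eta(t)\Vert\in[0,2]\ .
\]
Let $\cM\doteq C(\R^{2}\times E;E)$. We write its elements as
$\zeta:(s,t,\rho)\mapsto\zeta_{s,\rho}(t)$, so that each $\zeta_{s,\rho}$ is a
path, and we set
\[
d(\zeta,\tilde{\zeta})\doteq\sup_{s\in\R,\,\rho\in E}
d_{s}(\zeta_{s,\rho},\tilde{\zeta}_{s,\rho})\ ,\qquad
(\Phi\zeta)_{s,\rho}(t)\doteq\rho\circ T_{t,s}^{\zeta_{s,\rho}}\in E\ .
\]
The first lemma uses the Lipschitz bound on $H$, and the second its continuity.

\begin{lemma}[Contraction estimate]\label{lem:contraction}\mbox{ }\newline
For all paths $\xi,\eta$, all $s,t\in\R$ and $\rho\in E$,
\[
\mathrm{e}^{-4D_{0}|t-s|}\,
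\Vert\rho\circ T_{t,s}^{\xi}-\rho\circ T_{t,s}^{\eta}\Vert
\leq\tfrac{1}{2}\,d_{s}(\xi,\eta)\ .
\]
In particular, at most one path solves (\ref{eq:sc}).
\end{lemma}

\begin{proof}
By (\ref{eq:T}) and (\ref{eq:cocycle}),
\[
\partial_{r}\big(T_{r,s}^{\xi}\circ T_{t,r}^{\eta}\big)
=T_{r,s}^{\xi}\circ\big(X_{r}^{\xi(r)}-X_{r}^{\eta(r)}\big)\circ
T_{t,r}^{\eta}\ .
\]
The outer factors are isometries, so integration from $s$ to $t$ gives
\begin{equation}
\Vert T_{t,s}^{\xi}-T_{t,s}^{\eta}\Vert\leq
2\left\vert\int_{s}^{t}\Vert H(r,\xi(r))-H(r,\eta(r))\Vert\,\mathrm{d}r
\right\vert\ .  \label{eq:duhamel}
\end{equation}
The integrand is at most $D_{0}\mathrm{e}^{4D_{0}|r-s|}d_{s}(\xi,\eta)$. The
right-hand side is therefore at most
$\frac{1}{2}\mathrm{e}^{4D_{0}|t-s|}d_{s}(\xi,\eta)$, and the estimate follows
from $\Vert\rho\Vert=1$. Two solutions to (\ref{eq:sc}) thus satisfy
$d_{s}(\xi,\eta)\leq\frac{1}{2}d_{s}(\xi,\eta)<\infty$, so they coincide.
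\end{proof}

\begin{lemma}[Preservation of joint continuity]\label{lem:continuity}
\mbox{ }\newline
If $\zeta\in\cM$, then $\Phi\zeta\in\cM$.
\end{lemma}

\begin{proof}
Take a net $(s_{j},t_{j},\rho_{j})$ converging to $(s,t,\rho)$ and a compact
interval $I$ with $s,t$ in its interior. Write
$\xi_{j}\doteq\zeta_{s_{j},\rho_{j}}$ and $\xi\doteq\zeta_{s,\rho}$. Eventually
$s_{j},t_{j}\in I$, and then (\ref{eq:duhamel}) yields
\[
\Vert T_{t_{j},s_{j}}^{\xi_{j}}-T_{t,s}^{\xi}\Vert\leq
2|I|\max_{r\in I}\Vert H(r,\xi_{j}(r))-H(r,\xi(r))\Vert
+\Vert T_{t_{j},s_{j}}^{\xi}-T_{t,s}^{\xi}\Vert\ .
\]
The first term tends to zero by (\ref{eq:tube}), applied to
$F((s,\rho),r)\doteq H(r,\zeta_{s,\rho}(r))$ with $K=I$. The second tends to
zero because $T^{\xi}$ is norm-continuous. Hence, for each $A\in\cX$,
\[
\big\vert\rho_{j}\big(T_{t_{j},s_{j}}^{\xi_{j}}(A)\big)
-\rho\big(T_{t,s}^{\xi}(A)\big)\big\vert\leq
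\Vert T_{t_{j},s_{j}}^{\xi_{j}}-T_{t,s}^{\xi}\Vert\,\Vert A\Vert
+\big\vert(\rho_{j}-\rho)\big(T_{t,s}^{\xi}(A)\big)\big\vert
\longrightarrow0\ ,
\]
which is the continuity of $\Phi\zeta$ at $(s,t,\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i) The metric space $(\cM,d)$ is nonempty, as it contains
$(s,t,\rho)\mapsto\rho$. It is also complete. Indeed, $E$ is norm-closed in the
Banach space $\cX^{\ast}$, so a Cauchy sequence converges, pointwise in norm
and then with respect to $d$, to some map $\R^{2}\times E\to E$. After
evaluation at any $A\in\cX$, the convergence is uniform on each open set
$\{|t-s|<R\}$, $R>0$. The limit is therefore weak$^{\ast}$-continuous, that is,
it belongs to $\cM$.

By Lemmata \ref{lem:contraction} and \ref{lem:continuity}, $\Phi$ maps $\cM$ to
itself with Lipschitz constant $1/2$. The Banach fixed point theorem gives
$\varpi\in\cM$ with $\Phi\varpi=\varpi$. This means that each $\varpi_{s,\rho}$
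solves (\ref{eq:sc}), and by Lemma \ref{lem:contraction} no other path does.

(ii) Let $\xi\doteq\varpi_{s,\rho}$ and $r\in\R$. By (\ref{eq:cocycle}),
\[
\xi(t)=\rho\circ T_{r,s}^{\xi}\circ T_{t,r}^{\xi}=\xi(r)\circ T_{t,r}^{\xi}\ ,
\qquad t\in\R\ .
\]
Uniqueness gives $\xi=\varpi_{r,\xi(r)}$, which is (\ref{eq:flow}). Since
$\varpi(s,s)=\mathrm{id}_{E}$ for all $s$, the continuous maps $\varpi(s,t)$
and $\varpi(t,s)$ are inverse to each other, so they belong to $\Aut(E)$.
Finally, for $A\in\cX$, apply (\ref{eq:tube}) to
$F((s,t),\rho)\doteq\varpi_{s,\rho}(t)(A)$ with $K=E$. The result is the
continuity of $(s,t)\mapsto\varpi(s,t)$ in the sense of (\ref{eq:aut}).
\end{proof}

\end{document}
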